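\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{df}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\FF}{\mathcal F}
\newcommand{\m}{\mathfrak m}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\DD}{\mathcal D}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Total mean curvature and capping of fill-ins]{Total mean curvature and a smooth capping construction for mean-convex fill-ins}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the additivity, finiteness and rigidity theorems of Mantoulidis and Miao on the total boundary mean curvature of 3-manifolds with nonnegative scalar curvature. The new step removes all boundary components but one, and leaves the metric near that one unchanged. We cut along spheres of small positive constant mean curvature and close them off by stretching the metric in the normal direction. No corner has to be smoothed and no conformal correction is made. For finiteness we shorten a recent argument of B\"ar.
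\end{abstract}

\maketitle

\section{Introduction and statement of results}

Suppose that a compact Riemannian 3-manifold $(\Omega,g)$ is bounded by a 2-sphere $\Sigma$ of positive Gauss curvature. Its Brown--York mass \cite{BY} is
\[
\m_{BY}(\Sigma;\Omega)=\frac1{8\pi}\int_\Sigma (H_0-H_g),
\]
where $H_g$ and $H_0$ are the mean curvatures of $\Sigma$ in $\Omega$ and of its isometric image in $\R^3$. Shi and Tam \cite{ST02} proved that $\m_{BY}\ge0$ if $H_g>0$ and the scalar curvature $R(g)$ is nonnegative. Thus $\int_\Sigma H_0$ is the largest total mean curvature that such a manifold can have. Mantoulidis and Miao \cite{MM} studied the corresponding supremum for arbitrary boundary metrics. The purpose of this note is to simplify the proofs of their theorems.

Throughout, mean curvature is taken with respect to the outward unit normal $\nu$, and \emph{mean-convex} means $H>0$. Fill-ins are not assumed to be orientable.

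\subsection{Variational results}

Let $(\Sigma_j,\gamma_j)$, $1\le j\le k$, be closed, connected, orientable Riemannian surfaces.

\begin{df}[Fill-ins]
The class $\FF=\FF_{(\Sigma_1,\gamma_1),\dots,(\Sigma_k,\gamma_k)}$ consists of the compact, connected 3-manifolds $(\Omega,g)$ with $R(g)\ge0$ whose boundary is mean-convex and isometric to $\bigsqcup_j(\Sigma_j,\gamma_j)$. With $\sup\emptyset=-\infty$, put
\[
\Lambda_{(\Sigma_1,\gamma_1),\dots,(\Sigma_k,\gamma_k)}=\sup_{(\Omega,g)\in\FF}\frac1{8\pi}\int_{\p\Omega}H_g .
\]
\end{df}

We abbreviate this number by $\Lambda$, and write $\FF_j=\FF_{(\Sigma_j,\gamma_j)}$ and $\Lambda_j=\Lambda_{(\Sigma_j,\gamma_j)}$. The next three statements are Theorems 1.2--1.4 of \cite{MM}.

\begin{thm}[Additivity]\label{t-add}
Every $(\Omega,g)\in\FF$ satisfies
\begin{equation}\label{e-single}
\int_{\Sigma_j}H_g\le 8\pi\Lambda_j,\qquad j=1,\dots,k.
\end{equation}
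The class $\FF$ is nonempty exactly when all the $\FF_j$ are, and then $\Lambda=\Lambda_1+\dots+\Lambda_k$.
\end{thm}

\begin{thm}[Finiteness]\label{t-fin}
The numbers $\Lambda_j$ and $\Lambda$ are less than $+\infty$.
\end{thm}

In \cite{MM} this is proved for spheres. The case of higher genus is due to B\"ar \cite{Bar} and to Frenck, Hanke and Hirsch \cite{FHH}.

\begin{thm}[Rigidity]\label{t-rig}
Suppose that $(\Omega,g)\in\FF$ gives equality in \eqref{e-single} for some $j$. Then $k=1$, the metric $g$ is flat, and $\Omega$ is a handlebody of the same genus as $\Sigma_1$. In genus zero, $\Omega$ is a mean-convex ball isometrically immersed (that is, Alexandrov embedded) in $\R^3$.
\end{thm}

Both \eqref{e-single} and the conclusion $k=1$ come from the following statement.

\begin{thm}[Removing boundary components]\label{t-rem}
Let $(\Omega,g)$ be a compact, connected 3-manifold with $R(g)\ge0$ and with disconnected, mean-convex boundary. Let $(\Sigma,\gamma)$ be an orientable boundary component. Then some element of $\FF_{(\Sigma,\gamma)}$ is isometric to $(\Omega,g)$ near $\Sigma$ and has positive scalar curvature somewhere.
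\end{thm}

The proof of \eqref{e-single} in \cite{MM} is by approximation. It makes $R$ positive by a conformal change, cuts along minimal spheres, and attaches the collars of Mantoulidis and Schoen \cite{MS}. It then smooths the resulting corners by \cite{Miao} and restores $R\ge0$ by a second conformal change. Rigidity requires a separate doubling construction, again with corners, as well as results of \cite{MST} and \cite{MSY}. The smoothing approach is developed further in \cite{MMT}. General deformation theorems that can replace it are given in \cite{BH}, and more general collars in \cite{LM}.

We keep the cut-and-fill plan of \cite{MM}, but cut along surfaces with $H=c>0$, the simplest case of Gromov's $\mu$-bubbles \cite{Gr}. The positive sign of $H$ does two things. It makes the stability inequality strict without assuming $R>0$. It also allows the normal direction to be stretched, starting from the given metric, with no error term to absorb; see \eqref{e-key}. As in \cite{MS}, a long collar then leads through a conformal class to the round sphere. Formula \eqref{e-key} is a special case of the equation behind the quasi-spherical metrics of \cite{Bartnik,ST02}. We have not seen it used to cap off a fill-in in this way.

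Finiteness was first obtained in \cite{MM}, and independently in \cite{Lu}, from isometric embeddings into hyperbolic space and the work of Wang--Yau \cite{WY} and Shi--Tam \cite{ST07}. See \cite{SWW,FHH} for extensions. The simplest proof known to us is B\"ar's \cite{Bar}, and we claim no new method for this part. We follow his argument with two savings: one unit spinor replaces his family of sections built from a partition of unity, and mean-convexity replaces unique continuation.

\subsection{Quasi-local mass}

Let $\mathring\FF_{(\Sigma,\gamma)}$ be defined like $\FF_{(\Sigma,\gamma)}$, except that additional boundary components are allowed if they are minimal. Let $\mathring\Lambda_{(\Sigma,\gamma)}$ be the corresponding supremum. For a 2-sphere $\Sigma$ and $(\Omega,g)\in\FF_{(\Sigma,\gamma)}$, Mantoulidis and Miao define
\[
\m(\Sigma;\Omega)=\mathring\Lambda_{(\Sigma,\gamma)}-\frac1{8\pi}\int_\Sigma H_g .
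\]
We also recover their Theorem 1.5.

\begin{thm}\label{t-mass}
One has $0\le\m(\Sigma;\Omega)<\infty$. If $\m(\Sigma;\Omega)=0$, then $(\Omega,g)$ is a flat ball immersed in $\R^3$. If $\gamma$ has positive Gauss curvature, then $\m=\m_{BY}$.
\end{thm}

\subsection*{Organization of the paper}

Section \ref{s-lemmas} contains the cutting and capping lemmas and the proof of Theorem \ref{t-rem}. Section \ref{s-one} treats finiteness and rigidity for one surface. Theorems \ref{t-add}--\ref{t-rig} are deduced in Section \ref{s-many}, and Theorem \ref{t-mass} in Section \ref{s-mass}.

Besides textbook material, Theorems \ref{t-add}--\ref{t-rem} use three standard results, each stated where it is needed. They are the regularity of perimeter minimizers, the ellipticity of a local boundary condition for the Dirac operator, and the connected sum construction for positive scalar curvature. No result of \cite{MM} and no positive mass theorem is used in their proofs.

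\section{Technical lemmas}\label{s-lemmas}

We write $K$ for Gauss curvature, $A$ for second fundamental form, and $\lambda_1$ for the lowest eigenvalue of an operator.

\begin{lemma}[Cutting]\label{l-cut}
Let $(\Omega,g)$ and $\Sigma$ be as in Theorem \ref{t-rem}, with $\Omega$ orientable. There is a compact, connected, smooth domain $N\subset\Omega$ whose boundary consists of $\Sigma$ and at least one 2-sphere in the interior of $\Omega$. Each of these spheres is mean-convex as a boundary of $N$ and satisfies $\lambda_1(-\Delta+K)>0$.
\end{lemma}

\begin{proof}
Put $\Sigma'=\p\Omega\setminus\Sigma$ and $d=\operatorname{dist}(\cdot,\p\Omega)$, and fix $0<c<\min_{\p\Omega}H$. Choose $r>0$ so small that $X=-\nabla d$ is smooth and $\operatorname{div}X>c$ on $\{d\le2r\}$. Consider
\[
\mathcal A(E)=\operatorname{Per}(E)-c\Vol(E),
\]
with perimeter measured in the interior of $\Omega$. By compactness and lower semicontinuity, $\mathcal A$ has a minimizer $E$ among the sets that contain the $r$-collar of $\Sigma$ and miss the $r$-collar of $\Sigma'$.

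Let $U$ and $U'$ be the $2r$-collars of $\Sigma$ and $\Sigma'$. The divergence theorem for $X$ on $E\cap U'$ shows that deleting $U'$ from $E$ lowers the perimeter by at least $c\Vol(E\cap U')$. Applied on $U\setminus E$, it shows that adding $U$ does not raise the perimeter. Neither operation raises $\mathcal A$, so we may assume that $E$ contains $U$ and misses $U'$. The constraints are then inactive.

In dimension three, a local minimizer of $\mathcal A$ has smooth embedded boundary \cite{Mo,ZZ}. Let $N$ be the component of $\overline E$ that contains $\Sigma$. Since $N$ misses $\Sigma'$ and $\Omega$ is connected, $\p N\ne\Sigma$. On a component $S$ of $\p N\setminus\Sigma$, the first variation gives $H=c$. The second variation and the Gauss equation give, for all $f\in C^\infty(S)$,
\[
\int_S|\nabla f|^2+Kf^2\ \ge\ \frac12\int_S\big(R+H^2+|A|^2\big)f^2\ \ge\ \frac{c^2}2\int_Sf^2 .
\]
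So $\lambda_1(-\Delta+K)>0$. Taking $f=1$ shows that the orientable surface $S$ is a sphere.
\end{proof}

\begin{lemma}[Capping]\label{l-cap}
Let $N$ be a compact smooth domain in a 3-manifold $(\Omega,g)$ with $R(g)\ge0$. Suppose that a component $S$ of $\p N$ lies in the interior of $\Omega$ and is a mean-convex 2-sphere with $\lambda_1(-\Delta+K)>0$. Then $g|_N$ extends to a smooth metric on $N\cup_SB^3$ whose scalar curvature is nonnegative, and positive somewhere.
\end{lemma}

\begin{proof}
For a metric $\gamma$ and a function $u>0$ on $S$, put
\[
P(\gamma,u)=2K_\gamma-2\frac{\Delta_\gamma u}{u}.
\]
Let $u_0>0$ be a first eigenfunction of $-\Delta+K$ on $S$. Near $S$, choose a function $t$ with $t=0$ and $\nabla t=\nu/u_0$ on $S$. The flow of $\nabla t/|\nabla t|^2$ gives coordinates in which
\[
g=u_t^2\,dt^2+\gamma_t ,
\]
with $N$ on the side $t\le0$. At $t=0$ we have $P=2\lambda_1>0$ and $H>0$. Fix $\eps\in(0,\frac12)$ so that $P(\gamma_t,u_t)>0$ and the slices $S\times\{t\}$ have $H>0$ for $0\le t\le2\eps$.

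\emph{Step 1: continue the path $(\gamma_t,u_t)$ to the round sphere.}
By uniformization, $(\gamma_{2\eps},u_{2\eps})=(e^{2w}\gamma_*,e^v)$, where $\gamma_*$ has curvature $1$. We have
\[
\tfrac12e^{2sw}P(e^{2sw}\gamma_*,e^{sv})=1-s\,\Delta_{\gamma_*}(w+v)-s^2|\nabla v|_{\gamma_*}^2 .
\]
The right side is concave in $s$ and positive at $s=0$ and $s=1$, so it is positive in between. Follow the original path up to $t=2\eps$, and then follow $(e^{2sw}\gamma_*,e^{sv})$ from $s=1$ to $s=0$. As $P$ involves no $t$-derivatives, we may reparametrize so that the path is stationary near the junction and near its end. This gives a smooth path $(\gamma_t,u_t)$, $0\le t\le1$, with $P>0$. It is the original path for $t\le\eps$ and equals $(\gamma_*,1)$ near $t=1$.

\emph{Step 2: stretch.}
Let $\bar R$ be the scalar curvature of $u_t^2dt^2+\gamma_t$ on $S\times[0,1]$. It equals $R(g)\ge0$ for $t\le\eps$, and may be negative afterwards. Let $H$ and $A$ refer to the slices in this metric, with normal $u^{-1}\p_t$. The variation formula for $H$ and the Gauss equation give
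\[
\bar R=P-\frac2u\,\p_tH-H^2-|A|^2 .
\]
For a function $\psi=\psi(t)>0$, consider $g_\psi=\psi^{-1}u_t^2dt^2+\gamma_t$. Passing to $g_\psi$ leaves $P$ unchanged, divides $u$ by $\sqrt\psi$, and multiplies $H$ and $A$ by $\sqrt\psi$. Therefore
\begin{equation}\label{e-key}
R(g_\psi)=(1-\psi)\,P+\psi\,\bar R-\psi'\,\frac Hu .
\end{equation}
Choose $\delta\in(0,1)$ so small that $(1-\delta)P+\delta\bar R>0$ on $S\times[0,1]$. Let $\psi$ be smooth and nonincreasing, with $\psi=1$ near $0$ and $\psi=\delta$ on $[\eps,1]$. For $t\le\eps$, each of the three terms in \eqref{e-key} is nonnegative. For $t\ge\eps$, we have $R(g_\psi)>0$ by the choice of $\delta$.

Near $t=0$ we have $g_\psi=g$, so the collar attaches smoothly to $N$. Near $t=1$ it is the round cylinder $\delta^{-1}dt^2+\gamma_*$. We close this off with a smooth convex cap of revolution in $\R^4$, which has $R\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-rem}]
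A collar of $\Sigma$ is orientable, so it lifts isometrically to the orientation cover of $\Omega$. Hence we may assume that $\Omega$ is orientable. Take $N$ from Lemma \ref{l-cut} and cap off each sphere of $\p N\setminus\Sigma$ by Lemma \ref{l-cap}.
\end{proof}

Later we will use the conformal transformation laws
\begin{equation}\label{e-conf}
R(u^4g)=u^{-5}\big(-8\Delta u+R(g)u\big),\qquad H_{u^4g}=u^{-3}\big(H_gu+4\p_\nu u\big).
\end{equation}

\begin{lemma}[Perturbing]\label{l-pert}
Let $(\Omega,g)$ be a compact, connected 3-manifold with $R(g)\ge0$. Suppose that $H>0$ on a boundary component $\Sigma$ and $H\ge0$ on the rest $\Sigma'$ of the boundary, which may be empty. Then $g$ is a smooth limit of metrics that have $R>0$, have mean-convex boundary, and agree with $g$ on $\Sigma$.
\end{lemma}

\begin{proof}
Solve $\Delta w=-1$ with $w=0$ on $\Sigma$ and $\p_\nu w=1$ on $\Sigma'$. By \eqref{e-conf}, the metrics $(1+sw)^4g$ have these properties for small $s>0$.
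\end{proof}

\section{A single prescribed surface}\label{s-one}

Fix a closed, connected, orientable Riemannian surface $(\Sigma,\gamma)$. For each of its finitely many spin structures, choose a spinor field $\phi$ with $|\phi|\equiv1$. This is possible because the spinor bundle has real rank $4>\dim\Sigma$. Let $\DD$ be the Dirac operator of $\Sigma$, and let $C(\Sigma,\gamma)$ be the largest of the numbers $4|\Sigma|^{1/2}\|\DD\phi\|_{L^2}$.

\begin{prop}[Finiteness, after \cite{Bar}]\label{p-fin}
Let $(\Omega,g)$ be a compact, connected 3-manifold with $R(g)\ge0$ and mean-convex boundary. If $(\Sigma,\gamma)$ is a component of $\p\Omega$, then $\int_\Sigma H_g\le C(\Sigma,\gamma)$.
\end{prop}

\begin{proof}
As before we may assume that $\Omega$ is orientable, hence spin. Let $D$ be its Dirac operator. Along $\p\Omega$, spinors of $\Omega$ are identified with spinors of $\p\Omega$. They split orthogonally as $\Phi=\Phi_++\Phi_-$, where $i\nu\cdot\Phi_\pm=\pm\Phi_\pm$. The boundary Dirac operator $\DD$ is symmetric and interchanges the two summands. We use the following standard facts; see \cite{HMZ} for (b) and \cite{BB} for (a) and (c).
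\begin{enumerate}
\item[(a)] $\int_\Omega\la D\Phi,\Phi\ra-\la\Phi,D\Phi\ra=\int_{\p\Omega}\la\nu\cdot\Phi,\Phi\ra$.
\item[(b)] $\int_\Omega|\nabla\Phi|^2+\frac R4|\Phi|^2-|D\Phi|^2=\int_{\p\Omega}\la\DD\Phi,\Phi\ra-\frac H2|\Phi|^2$.
\item[(c)] The boundary conditions $\Phi_+=0$ and $\Phi_-=0$ are elliptic for $D$ and adjoint to each other. So if $D$ has trivial kernel under both, then $D\Phi=0$ has a smooth solution with either $\Phi_+$ or $\Phi_-$ equal to any given smooth data.
\end{enumerate}
Let $\|\cdot\|$ be the norm of $L^2(\p\Omega)$, and suppose $D\Phi=0$. By (a), $\|\Phi_+\|=\|\Phi_-\|$. By (b), for either choice of sign,
\begin{equation}\label{e-spin}
\int_\Omega|\nabla\Phi|^2+\frac12\int_{\p\Omega}H|\Phi|^2
\le2\operatorname{Re}\int_{\p\Omega}\la\DD\Phi_\pm,\Phi_\mp\ra
\le2\,\|\DD\Phi_\pm\|\,\|\Phi_\pm\| .
\end{equation}
If $\Phi_+=0$ or $\Phi_-=0$, then $\Phi$ is parallel and vanishes on $\p\Omega$, so $\Phi=0$. Thus (c) applies.

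Take the chosen unit spinor $\phi$ for the spin structure induced on $\Sigma$, and extend it by zero to the rest of $\p\Omega$. Solve $D\Phi=0$ once with $\Phi_+=\phi_+$ and once with $\Phi_-=\phi_-$. Since $H>0$, \eqref{e-spin} gives
\[
\int_\Sigma H|\phi_\pm|^2\le4\,\|\DD\phi_\pm\|\,\|\phi_\pm\| .
\]
Adding the two inequalities and applying Cauchy--Schwarz, we get $\int_\Sigma H\le4\|\DD\phi\|\,\|\phi\|\le C(\Sigma,\gamma)$.
\end{proof}

We turn to maximizers. Their flatness is shown by the deformation used for rigidity in the positive mass theorem \cite{SY1}; compare \cite{MST,MMT}.

\begin{prop}[Flatness]\label{p-flat}
If $(\Omega,g)\in\FF_{(\Sigma,\gamma)}$ attains $\Lambda_{(\Sigma,\gamma)}$, then $g$ is flat.
\end{prop}

\begin{proof}
Let $g_s=g+sh$, where $h$ is a symmetric 2-tensor with compact support in the interior. Since $R(g)\ge0$, for small $|s|$ the problem
\[
-8\Delta_{g_s}u_s+R(g_s)u_s=0,\qquad u_s|_\Sigma=1
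\]
has a unique solution, which is continuous in $s$ with values in $C^2(\Omega)$. The maximum principle gives $0<u_0\le1$, so $\p_\nu u_0\ge0$. By \eqref{e-conf}, for small $|s|$ the metric $u_s^4g_s$ is a scalar-flat fill-in with mean curvature $H_g+4\p_\nu u_s>0$. As $g$ is a maximizer,
\[
0\ge4\int_\Sigma\p_\nu u_s=\frac12\int_\Omega R(g_s)\,u_s\,dV_{g_s}.
\]
At $s=0$ this forces $R(g)=0$, and so $u_0=1$. Dividing by $s$ and letting $s\to0$ from both sides, we obtain
\[
0=\int_\Omega\frac{d}{ds}\Big|_{s=0}R(g_s)\,dV_g=-\int_\Omega\la\Ric(g),h\ra\,dV_g .
\]
So $\Ric(g)=0$, and in dimension three $g$ is flat.
\end{proof}

The topology of flat mean-convex manifolds is known \cite{MSY,Sha,Wu}. We include the Morse-theoretic argument of Sha and Wu, which is short in the flat case.

\begin{prop}\label{p-handle}
A compact, connected, flat 3-manifold $\Omega$ with nonempty mean-convex boundary is a ball with 1-handles attached.
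\end{prop}

\begin{proof}
Let $\kappa_1,\kappa_2$ be the principal curvatures of $\p\Omega$. Choose constants $a,c>0$ with $H\ge3c$ and $\kappa_i\ge2c-a$. Put $d=\operatorname{dist}(\cdot,\p\Omega)$, $f=e^{-ad}$ and $b=ac\min f>0$.

Let $x$ be an interior point, $p$ a nearest boundary point, and $\ell=d(x)$. Then $\ell\kappa_i(p)\le1$, because a minimizing segment has no interior focal point. Develop a neighborhood of the segment from $x$ to $p$ into $\R^3$. Take a small surface tangent to $\p\Omega$ at $p$, with the same principal directions and with curvatures $k_i=\kappa_i(p)-c$. Near $p$ it stays out of the interior of $\Omega$, and $\ell k_i<1$. So the distance $\rho$ to this surface is smooth near $x$, and $e^{-a\rho}\le f$ there, with equality at $x$. The Hessian of $e^{-a\rho}$ at $x$ has eigenvalues $ae^{-a\ell}$ times
\[
a,\qquad\frac{k_1}{1-\ell k_1}\ge k_1,\qquad\frac{k_2}{1-\ell k_2}\ge k_2 .
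\]
Any two of these eigenvalues have sum at least $b$. Hence, in Euclidean charts, the restriction of $f$ to any plane satisfies $\Delta f\ge b$ in the barrier sense, and so in the sense of distributions.

Mollification by a radial kernel does not depend on the Euclidean chart, and it preserves this inequality. Mollify $f$ away from $\p\Omega$, and patch the result to $f$ by a cutoff in a collar where $f$ is smooth and $df\ne0$. If the kernel is narrow enough, we obtain a smooth function which equals $1$ on $\p\Omega$, is less than $1$ inside, and has no critical points in the collar. Elsewhere, any two eigenvalues of its Hessian have sum at least $b$. A $C^2$-small perturbation is then a Morse function with critical points of index $0$ and $1$ only. Since $\Omega$ is connected, the claim follows.
\end{proof}

\section{Several prescribed surfaces}\label{s-many}

\begin{proof}[Proof of Theorem \ref{t-add}]
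We may assume $k\ge2$. Given $(\Omega,g)\in\FF$, Theorem \ref{t-rem} provides an element of $\FF_j$ with the same mean curvature on $\Sigma_j$. This shows that $\FF_j\ne\emptyset$ and proves \eqref{e-single}. Summing over $j$ gives $\Lambda\le\sum_j\Lambda_j$.

For the converse we argue as in \cite{MM}. Take any $(\Omega_j,g_j)\in\FF_j$. By Lemma \ref{l-pert} we can arrange $R(g_j)>0$, at an arbitrarily small cost in total mean curvature. A connected sum of 3-manifolds with $R>0$ carries a metric with $R>0$ that equals the given metrics outside arbitrarily small interior balls \cite{GL,SY2}. So $\Omega_1\#\cdots\#\Omega_k$ lies in $\FF$ and has the same boundary mean curvatures. Hence $\FF\neq\emptyset$ and $\Lambda\ge\sum_j\Lambda_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-fin}]
By Proposition \ref{p-fin}, $8\pi\Lambda_j\le C(\Sigma_j,\gamma_j)$ and $8\pi\Lambda\le\sum_jC(\Sigma_j,\gamma_j)$.
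\end{proof}

\begin{proof}[Proof of Theorem \ref{t-rig}]
If $k\ge2$, Theorem \ref{t-rem} gives an element of $\FF_j$ that attains $\Lambda_j$ and has $R>0$ somewhere. This contradicts Proposition \ref{p-flat}. So $k=1$, and the same proposition shows that $g$ is flat.

By Proposition \ref{p-handle}, $\Omega$ is a ball with 1-handles attached. Its boundary $\Sigma_1$ is orientable, so $\Omega$ is a handlebody of the same genus. In genus zero $\Omega$ is a ball, and its developing map is an isometric immersion into $\R^3$.
\end{proof}

\section{Application to quasi-local mass}\label{s-mass}

\begin{proof}[Proof of Theorem \ref{t-mass}]
We first show that $\mathring\Lambda_{(\Sigma,\gamma)}=\Lambda_{(\Sigma,\gamma)}$. The inequality ``$\ge$'' is trivial. Given an element of $\mathring\FF_{(\Sigma,\gamma)}$ with minimal boundary components, make them mean-convex by Lemma \ref{l-pert} and remove them by Theorem \ref{t-rem}. The result lies in $\FF_{(\Sigma,\gamma)}$, and $\int_\Sigma H$ has changed by as little as we like. This gives ``$\le$''.

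Now $\m\ge0$ by definition, $\m<\infty$ by Theorem \ref{t-fin}, and the case $\m=0$ is covered by Theorem \ref{t-rig}. If $\gamma$ has positive Gauss curvature, the convex body bounded by its isometric image in $\R^3$ is a fill-in. By the Shi--Tam inequality recalled in the introduction, this fill-in is a maximizer. Thus $8\pi\Lambda_{(\Sigma,\gamma)}=\int_\Sigma H_0$, and $\m=\m_{BY}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bar} C. B\"ar, \emph{Upper bound for the total mean curvature of spin fill-ins}, arXiv:2601.06713.

\bibitem{BB} C. B\"ar and W. Ballmann, \emph{Boundary value problems for elliptic differential operators of first order}, Surv. Differ. Geom. \textbf{17} (2012), 1--78.

\bibitem{BH} C. B\"ar and B. Hanke, \emph{Boundary conditions for scalar curvature}, in Perspectives in Scalar Curvature, Vol. 2, World Scientific, 2023.

\bibitem{Bartnik} R. Bartnik, \emph{Quasi-spherical metrics and prescribed scalar curvature}, J. Differential Geom. \textbf{37} (1993), 31--71.

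\bibitem{BY} J. D. Brown and J. W. York, \emph{Quasilocal energy and conserved charges derived from the gravitational action}, Phys. Rev. D \textbf{47} (1993), 1407--1419.

\bibitem{FHH} G. Frenck, B. Hanke and S. Hirsch, \emph{Surgery and total mean curvature}, arXiv:2601.10617.

\bibitem{Gr} M. Gromov, \emph{Four lectures on scalar curvature}, in Perspectives in Scalar Curvature, Vol. 1, World Scientific, 2023.

\bibitem{GL} M. Gromov and H. B. Lawson, \emph{The classification of simply connected manifolds of positive scalar curvature}, Ann. of Math. \textbf{111} (1980), 423--434.

\bibitem{HMZ} O. Hijazi, S. Montiel and X. Zhang, \emph{Dirac operator on embedded hypersurfaces}, Math. Res. Lett. \textbf{8} (2001), 195--208.

\bibitem{LM} C. Li and C. Mantoulidis, \emph{Metrics with $\lambda_1(-\Delta+kR)\ge0$ and flexibility in the Riemannian Penrose inequality}, arXiv:2106.15709.

\bibitem{Lu} S. Lu, \emph{On Weyl's embedding problem in Riemannian manifolds}, Int. Math. Res. Not. (2020).

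\bibitem{MM} C. Mantoulidis and P. Miao, \emph{Total mean curvature, scalar curvature, and a variational analog of Brown--York mass}, Comm. Math. Phys. \textbf{352} (2017), 703--718.

\bibitem{MMT} C. Mantoulidis, P. Miao and L.-F. Tam, \emph{Capacity, quasi-local mass, and singular fill-ins}, arXiv:1805.05493.

\bibitem{MS} C. Mantoulidis and R. Schoen, \emph{On the Bartnik mass of apparent horizons}, Classical Quantum Gravity \textbf{32} (2015), 205002.

\bibitem{MSY} W. Meeks, L. Simon and S.-T. Yau, \emph{Embedded minimal surfaces, exotic spheres, and manifolds with positive Ricci curvature}, Ann. of Math. \textbf{116} (1982), 621--659.

\bibitem{Miao} P. Miao, \emph{Positive mass theorem on manifolds admitting corners along a hypersurface}, Adv. Theor. Math. Phys. \textbf{6} (2002), 1163--1182.

\bibitem{MST} P. Miao, Y. Shi and L.-F. Tam, \emph{On geometric problems related to Brown--York and Liu--Yau quasilocal mass}, Comm. Math. Phys. \textbf{298} (2010), 437--459.

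\bibitem{Mo} F. Morgan, \emph{Regularity of isoperimetric hypersurfaces in Riemannian manifolds}, Trans. Amer. Math. Soc. \textbf{355} (2003), 5041--5052.

\bibitem{SY1} R. Schoen and S.-T. Yau, \emph{On the proof of the positive mass conjecture in general relativity}, Comm. Math. Phys. \textbf{65} (1979), 45--76.

\bibitem{SY2} R. Schoen and S.-T. Yau, \emph{On the structure of manifolds with positive scalar curvature}, Manuscripta Math. \textbf{28} (1979), 159--183.

\bibitem{Sha} J.-P. Sha, \emph{$p$-convex Riemannian manifolds}, Invent. Math. \textbf{83} (1986), 437--447.

\bibitem{ST02} Y. Shi and L.-F. Tam, \emph{Positive mass theorem and the boundary behaviors of compact manifolds with nonnegative scalar curvature}, J. Differential Geom. \textbf{62} (2002), 79--125.

\bibitem{ST07} Y. Shi and L.-F. Tam, \emph{Rigidity of compact manifolds and positivity of quasi-local mass}, Classical Quantum Gravity \textbf{24} (2007), 2357--2366.

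\bibitem{SWW} Y. Shi, W. Wang and G. Wei, \emph{Total mean curvature of the boundary and nonnegative scalar curvature fill-ins}, J. Reine Angew. Math. \textbf{784} (2022), 215--250.

\bibitem{WY} M.-T. Wang and S.-T. Yau, \emph{A generalization of Liu--Yau's quasi-local mass}, Comm. Anal. Geom. \textbf{15} (2007), 249--282.

\bibitem{Wu} H. Wu, \emph{Manifolds of partially positive curvature}, Indiana Univ. Math. J. \textbf{36} (1987), 525--548.

\bibitem{ZZ} X. Zhou and J. J. Zhu, \emph{Min-max theory for constant mean curvature hypersurfaces}, Invent. Math. \textbf{218} (2019), 441--490.

\end{thebibliography}

\end{document}
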